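\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newcommand\AAA{\mathbb{A}}
\newcommand\PP{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[\'Etale covers from one projection]{\'Etale covers of affine spaces
from one linear projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kedlaya's theorem that a generically smooth
projective variety of dimension $n$ over an infinite field of
characteristic $p>0$ is a finite cover of $\PP^n$ branched only along a
hyperplane, with a given divisor sent into the hyperplane and given smooth
points kept out of it. The cover is obtained by one formula from a generic
linear projection and a single polynomial.
\end{abstract}

\maketitle

\section{Introduction}

By Bely\u\i's theorem \cite{belyi}, the complex curves that cover $\PP^1$
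with at most three branch points are exactly those defined over number
fields. In characteristic $p>0$, one branch point suffices for every smooth
projective curve. The reason is that adding a $p$-th power to a function can
create new poles but does not change the differential. This device goes back
to Abhyankar \cite{abh}; see also Katz \cite{katz}.

Kedlaya \cite{ked02} extended the result on curves to all dimensions. The
purpose of this note is to give a simpler proof of his theorem, in the
following form. We write $H$ for the hyperplane at infinity in $\PP^n$, and
$\AAA^n$ for its complement.

\begin{theorem} \label{thm:main}
Let $k$ be an infinite field of characteristic $p>0$, and let $X$ be a
projective $k$-scheme of pure dimension $n$ with dense smooth locus. Let
$D \subset X$ be a closed subset of dimension less than $n$, and let $S$ be a
finite set of smooth closed points of $X$ outside $D$. Then there is a finite
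$k$-morphism $f: X \to \PP^n$ such that:
\begin{enumerate}
\item $f$ is \'etale over $\AAA^n$;
\item $f(D) \subseteq H$;
\item $f(S) \subseteq \AAA^n$.
\end{enumerate}
\end{theorem}

\begin{cor} \label{cor:local}
Let $Y$ be a separated scheme of finite type over such a field $k$, of pure
dimension $n$ and with dense smooth locus. Then every smooth closed point of
$Y$ has a dense open neighborhood that is finite \'etale over $\AAA^n$.
\end{cor}

The main theorem of \cite{ked02} is the case where $D$ is a divisor and $S$
is one point with separable residue field. Density of the smooth locus is
tacit in the preprint of that paper, and follows from the geometric
reducedness assumed in the journal version. The statement is false without
it (see Section~\ref{sec:remarks}).

The proof in \cite{ked02} follows a projection with $n+1$ self-maps of
$\PP^n$, of which $n$ are built from additive polynomials. The simplest
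earlier proof that we know is Kedlaya's second one \cite{ked05}, which also
covers finite fields. It performs Noether normalization twice, each time by
an inductive choice of sections of an ample bundle. The first normalization
supplies \'etale coordinates outside a hypersurface. The second, applied to
that hypersurface, supplies new sections whose $p$-th powers are added to the
coordinates. Achinger \cite[Proposition~5.2.1]{ach} adds $p$-th powers in
Nagata's proof of Noether normalization. This gives a quick proof of the
corollary, but does not produce a morphism on the given projective variety.

We take the addition of $p$-th powers from these works, and our final formula
has the same shape as the one in \cite{ked05}. What is new is that the second
normalization and its sections are unnecessary: \emph{the coordinates can
supply their own $p$-th powers}. A generic linear projection
$y = (y_1, \dots, y_n)$ is \'etale along the fiber over the origin. If we
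choose the hypersurface $h=0$ to miss that fiber, then the required map is
\begin{equation} \label{eq:map}
f_i = y_i + \left( \frac{y_i^{d}}{h} \right)^{p}
\qquad (i = 1, \dots, n),
\end{equation}
for any $d > \deg h$. The proof involves no induction and needs no
information about the dimension of the hypersurface section.

\section{Proof of the Theorem}

We use the differential criterion for \'etaleness \cite[17.11.2]{ega}: on a
smooth $k$-scheme of pure dimension $n$, functions $y_1, \dots, y_n$ define
a map to $\AAA^n$ that is \'etale at a point if and only if
$dy_1, \dots, dy_n$ are linearly independent at that point. The three steps
below choose $y$, choose $h$, and check \eqref{eq:map}.

\subsection*{Step 1: The projection}

Embed $X$ in some $\PP^m$. As $k$ is infinite, there is a linear form $z_0$
that vanishes at no point of $S$ and on no irreducible component of $X$.
Enlarge $D$ by adding the section $X \cap \{z_0 = 0\}$ and the nonsmooth
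locus of $X$; this preserves the hypotheses. Then $V = X \setminus D$ is
smooth, contains $S$, and lies in $\AAA^m = \{z_0 \neq 0\}$.

\begin{lemma} \label{lem:generic}
There are linear forms $z_1, \dots, z_n$ over $k$, with no common zero on
$D$, such that the map $y: V \to \AAA^n$ with coordinates $y_i = z_i/z_0$ is
\'etale at every point of $T = S \cup y^{-1}(0)$.
\end{lemma}

\begin{proof}
This is the usual dimension count behind Bertini's theorem. The $n$-tuples of
linear forms make up an affine space $L$, of dimension $\ell$ say. Since $k$
is infinite, it is enough to show that over $\overline{k}$ the unsuitable
tuples lie in a proper closed subset of $L$.

For $P \in X(\overline{k})$, the tuples vanishing at $P$ form a linear
subspace $L_P$ of dimension $\ell - n$. For $P \in V(\overline{k})$, let
$M_P \subseteq L$ be the closed set of tuples for which
$dy_1 \wedge \dots \wedge dy_n$ vanishes at $P$. The differentials of the
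affine-linear functions vanishing at $P$ span the cotangent space of $V$ at
$P$, so $L_P \not\subseteq M_P$. Hence $M_P \neq L$ and
$\dim (L_P \cap M_P) \leq \ell - n - 1$. An unsuitable tuple lies in one of
\[
\bigcup_{P \in S(\overline{k})} M_P, \qquad
\bigcup_{P \in D(\overline{k})} L_P, \qquad
\bigcup_{P \in V(\overline{k})} (L_P \cap M_P).
\]
The first set is a finite union of proper closed subsets. The other two are
the projections of closed incidence sets in $D \times L$ and $V \times L$,
of dimensions at most $(n-1) + (\ell - n)$ and $n + (\ell - n - 1)$. Both
numbers are less than $\ell$.
\end{proof}

\subsection*{Step 2: The polynomial}

Let $B$ be the union of $D$ and the set of points of $V$ where $y$ is not
\'etale; it is closed in $X$. By the lemma,
\[
T = S \cup \bigl( X \cap \{z_1 = \dots = z_n = 0\} \bigr),
\]
and $T$ is disjoint from $B$. Thus $T$ and $B \cap \AAA^m$ are disjoint
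closed subsets of $\AAA^m$. Their ideals are comaximal, so some polynomial
$h$ on $\AAA^m$ equals $1$ on $T$ and $0$ on $B \cap \AAA^m$. Choose a
positive integer $d > \deg h$ and put $F = z_0^d h$. Then $F$ is a form of
degree $d$, and
\begin{equation} \label{eq:F}
z_0 \text{ divides } F, \qquad F \text{ vanishes on } B, \qquad
F \text{ has no zero on } T.
\end{equation}

\subsection*{Step 3: The morphism}

Consider the forms of degree $pd$
\[
u_0 = F^p, \qquad
u_i = z_i^{pd} + z_i \, \frac{F}{z_0} \, F^{p-1}
\quad (i = 1, \dots, n).
\]
At a point of $X$ where $F$ vanishes we have $u_i = z_i^{pd}$ for $i \geq 1$.
Such a point is not in $T$, so one of these values is nonzero. We therefore
have a morphism
\[
f = (u_0 : \dots : u_n): X \to \PP^n.
\]
It is proper. It is also affine, because the standard charts of $\PP^n$ have
the affine preimages $X \cap \{u_i \neq 0\}$. Hence it is finite.

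The set $U = f^{-1}(\AAA^n) = X \cap \{F \neq 0\}$ contains $S$ and misses
$B \supseteq D$, which gives (2) and (3). On $U$ the coordinates of $f$ are
\[
f_i = \frac{u_i}{u_0} = y_i + \left( \frac{z_i^d}{F} \right)^p,
\]
as in \eqref{eq:map}, so $df_i = dy_i$. Since $U$ misses $B$, it is smooth
and $y$ is \'etale on it. Hence so is $f$. This gives (1) and proves
Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Take an affine neighborhood of the given point $x$. In each irreducible
component that it misses, take a nonempty affine open subset of $Y$ meeting
no other component. The union $Y_0$ of these disjoint sets is affine and
dense. Apply the theorem to a projective closure $X$ of $Y_0$, with
$D = X \setminus Y_0$ and $S = \{x\}$. Then $f^{-1}(\AAA^n) \subseteq Y_0$ is
finite \'etale over $\AAA^n$ and contains $x$. It is dense, because a finite
map cannot send an $n$-dimensional component into $H$.
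\end{proof}

\section{Remarks} \label{sec:remarks}

Step 3 accepts any form $F$ satisfying \eqref{eq:F}, and often one is at
hand. If $X = \PP^n$ and $D$ is a hypersurface $G = 0$ of degree $e$ not
passing through $(1:0:\dots:0)$, we can take $F = z_0 G$. The self-map
\[
y_i \mapsto y_i + \left( \frac{y_i^{e+1}}{G(1, y_1, \dots, y_n)} \right)^p
\]
of $\PP^n$ is then finite and \'etale over $\AAA^n$, and the preimage of $H$
is exactly $\{z_0 G = 0\}$. This one map, given by forms of degree $p(e+1)$,
does the work of the $n+1$ self-maps in \cite{ked02}.

For general $X$ we chose $F$ on the ambient space rather than on the target
of the projection. As a result, $y$ need only be \'etale at the points of
$S$, and not along the whole fibers through them. The stronger condition can
be impossible to achieve with a linear projection. For example, the point
$(0:1:0)$ of the plane curve $a^{p+1} = b^p c$ is smooth, yet every line
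through it meets the curve in a nonreduced scheme.

The smooth locus must be assumed dense even if $f$ is not required to be
finite. Let $X = \{z_0 z_1^2 = 0\} \subset \PP^3$, and let $f: X \to \PP^2$ be
\'etale over $\AAA^2$. The double plane has no smooth point, so it maps into
$H \cong \PP^1$, and $f$ is therefore constant on it. Then $f$ contracts a
line in the other plane, and so is constant there too. Thus
$f(X) \subseteq H$, and (3) fails for every nonempty $S$.

Finally, we may embed $X$ by a power of any given ample line bundle, and
$f$ is then defined by sections of a power of that bundle. So for infinite
$k$, perfect or not, the argument also yields all of
\cite[Theorem~1]{ked05}. Only Step 1 uses that $k$ is infinite. For finite
fields, which lie outside the theorem of \cite{ked02}, we claim no
simplification of \cite{ked05}.

\end{document}
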